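# An optimal quantitative no-pumping theorem for stochastic pumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-pumping theorem states that a periodically driven stochastic pump carries no net current if its barriers are exactly fixed. We determine how much current it can carry when they are not. On any network and at any driving speed, the integrated current through an edge is at most $2^{-5/3}(\sum_f\Delta_f^3)^{1/3}S$, where $\Delta_f$ is the amplitude of barrier $f$ and $S$ is the total probability displaced in one period. Both the constant and the exponent 3 are optimal. For $N$ states and amplitudes at most $\Delta$, the largest possible current is of order $\min\{1,N^{1/3}\Delta\}\,S$. The proof rests on a drawing of the network in the plane.

## I. Introduction

Many artificial molecular machines are operated by cycling an external stimulus, as in the catenane experiments of Leigh and coworkers [1]. The standard model of such a machine is a *stochastic pump*: a Markov jump process on a network whose state energies and barriers vary periodically in time [2,3]. The model obeys a no-pumping theorem, according to which there is no directed flow if either all the energies or all the barriers are constant.

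Rahav, Horowitz and Jarzynski [3] derived this theorem from an exact formula for the integrated current. Chernyak and Sinitsyn [4] found the linear subspace to which the currents are confined when only some barriers are driven. Mandal and Jarzynski [5] gave a short proof by drawing arrows on the network. The theorem has been extended to diffusions [6], semi-Markov processes [7] and interacting particles [8,9], and it has recently been rederived from fluctuation-response relations [10].

These results rely on parameters that are exactly fixed. A real stimulus that shifts the energies will usually disturb the barriers too, and the theorem then says nothing about the size of the current. In a large network, many small disturbances might combine into a large effect. To our knowledge, the extent to which they can do so has not been determined.

The question turns out to concern the sensitivity of an electrical network to its conductances. The derivatives involved are known [11]. Schild, Rao and Srivastava [12] bounded the spectral norm of the matrix of absolute transfer currents, and Gurel-Gurevich, Nachmias and Sachdeva [13] sharpened their bound. We need a different estimate, for a single current and independent of the size of the network. The exponent $1/3$ that emerges also appears in the work of Braverman, Garg and Zamir [14] on detecting the bias of a coin with little memory. That problem guided our search for extremal networks, although we use none of its results.

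Here we replace the no-pumping theorem by an inequality that holds for every protocol, and we show that the inequality is optimal. Section II describes the model and states the results. Section III treats a single cycle, Sec. IV proves the bounds for arbitrary networks, and Sec. V constructs pumps that attain them.

## II. Setup

Let the $N$ states be the vertices of a connected graph. Along each edge $f=(i,j)$, the rate of jumps from $j$ to $i$ has the detailed-balance form

$$R_{ij}(t)=e^{-[B_{ij}(t)-E_j(t)]},\qquad B_{ij}=B_{ji}.$$

The energies $E_i$ and barriers $B_f=B_{ij}$ are continuous functions of time with period $T$. Let $p_i$ be the probability of state $i$. We introduce the conductances $g_f=g_{ij}=e^{-B_{ij}}$ and the variables $u_i=e^{E_i}p_i$. The current from $j$ to $i$ and the master equation are then

$$J_{ij}=g_{ij}(u_j-u_i),\qquad \dot p=-\mathcal Lu,\qquad (\mathcal Lu)_i\equiv\sum_jg_{ij}(u_i-u_j).\tag{1}$$

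Sums over $j$ run over the neighbors of $i$. The matrix $\mathcal L$ is symmetric, and its kernel consists of the constant vectors.

The system relaxes to a unique periodic steady state [15], to which all quantities below refer. We fix an arbitrary edge $(x,y)$ and define

$$\Phi=\int_0^TJ_{xy}\,dt,\qquad S=\frac12\int_0^T\sum_i|\dot p_i|\,dt.\tag{2}$$

Thus $\Phi$ is the integrated current. We call $S$ the *stroke*: it is the total probability displaced in one period, and it can be measured from the occupation probabilities alone. The ratio $|\Phi|/S$ compares the directed flow with this displacement.

We describe the barriers by their amplitudes and their overall spread,

$$\Delta_f=\max_tB_f-\min_tB_f,\qquad \Delta=\max_f\Delta_f,\qquad W=\max_{f,t}B_f-\min_{f,t}B_f .$$

Our main result is that, **for every network and every protocol,**

$$\boxed{\;|\Phi|\le 2^{-5/3}\Big(\sum_f\Delta_f^3\Big)^{1/3}S.\;}\tag{3}$$

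**The constant cannot be lowered. If the exponent 3 is replaced by any larger number, the inequality fails for every constant.**

Equation (3) contains both halves of the no-pumping theorem. If the barriers are fixed, every $\Delta_f$ vanishes. If the energies are fixed, the periodic steady state is the constant distribution $p_i\propto e^{-E_i}$, and $S$ vanishes. The equation also supplements the subspace constraint of Ref. [4] with a bound on magnitude: driving $n$ barriers gives at most $2^{-5/3}n^{1/3}\Delta S$.

Our second result involves the number of states rather than the number of edges. **Every pump satisfies**

$$|\Phi|\le\min\Big\{1,\;2^{-4/3}N^{1/3}\Delta,\;\tfrac12\Delta\sqrt{W+\ln 2N}\Big\}\,S.\tag{4}$$

This bound has the correct order in all three parameters at once. Let $\eta(N,W,\Delta)$ be the supremum of $|\Phi|/S$ over pumps with $S>0$, at most $N$ states, spread at most $W$ and amplitudes at most $\Delta$. **For all $N\ge4$, $W\ge2$ and $\Delta>0$,**

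$$\frac1{800}\min\{1,\rho\Delta\}\le\eta\le\min\{1,\rho\Delta\},\qquad \rho\equiv\min\big\{N^{1/3},\sqrt{W+\ln N}\big\}.\tag{5}$$

The upper bound follows directly from (4). The lower bound holds for every prescribed period $T$.

We begin by reducing the upper bounds to a static problem. Let $\delta_i$ be the unit vector at vertex $i$. For given barriers $B$, define $k=k(B)$ by

$$\mathcal Lk=g_{xy}(\delta_x-\delta_y),\qquad k_y=0.\tag{6}$$

The maximum principle gives $0\le k_i\le k_x$. The equation at $x$ then gives $g_{xy}\ge g_{xy}k_x$, so every $k_i$ lies in $[0,1]$. By (1) and the symmetry of $\mathcal L$,

$$k\cdot\dot p=-u\cdot\mathcal Lk=J_{xy}.\tag{7}$$

This is the current formula of Ref. [3], written in electrical terms.

Since $p$ is periodic, $\Phi=\int_0^T(k-\bar k)\cdot\dot p\,dt$ for any constant vector $\bar k$. Since $\sum_i\dot p_i=0$, any vector $\xi$ satisfies

$$|\xi\cdot\dot p|\le\tfrac12(\max_i\xi_i-\min_i\xi_i)\sum_i|\dot p_i| .$$

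The choice $\bar k=0$ yields $|\Phi|\le S$, the first bound in (4). Next let $\bar B_f$ be the midpoint of the range of $B_f(t)$, and choose $\bar k=k(\bar B)$. Writing $K_{ab}=k_a-k_b$, we obtain

$$|\Phi|\le S\,\max_{t,a,b}\big|K_{ab}(B(t))-K_{ab}(\bar B)\big|.\tag{8}$$

The energies and the driving speed now enter only through $S$.

## III. Illustration of proof

Suppose that the graph is a single cycle, and regard $1/g_f=e^{B_f}$ as the resistance of edge $f$. Equation (6) is solved by taking $k_i$ to be the fraction of the total resistance that lies on the arc from $y$ to $i$ avoiding the edge $(x,y)$. Therefore

$$K_{ab}=\pm\frac{A}{A+A'},$$

where $A$ and $A'$ are the resistances of the two arcs joining $a$ to $b$, and $A'$ belongs to the arc containing $(x,y)$.

Passing from $\bar B$ to $B(t)$ changes each of $\ln A$ and $\ln A'$ by at most $\Delta/2$. Hence $z=\ln(A/A')$ changes by at most $\Delta$. Over an interval of length $\Delta$, the function $1/(1+e^{-z})$ changes by at most $\tanh(\Delta/4)$. Equation (8) gives

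$$|\Phi|\le S\tanh(\Delta/4).\tag{9}$$

This bound does not depend on $N$, because the current has only two routes from $a$ to $b$. In a general network the current branches repeatedly, and a small bias can act at every branching. We must control the sum of all these effects.

## IV. General proof

Consider an arbitrary connected graph and two distinct vertices $a,b$. Put $\sigma_f=|\partial K_{ab}/\partial B_f|$. Equation (8) and the mean value theorem give

$$|\Phi|\le\frac S2\,\sup\sum_f\Delta_f\,\sigma_f,\tag{10}$$

where the supremum is over $a$, $b$ and all barrier configurations with each $B_f$ in its range. The central step is the inequality

$$\sum_f\sigma_f^{3/2}\le\frac12 .\tag{11}$$

Hölder's inequality then bounds the sum in (10) by $2^{-2/3}(\sum_f\Delta_f^3)^{1/3}$, which proves (3).

*The construction.* Let $V$ be the potential of a unit current from $a$ to $b$,

$$\mathcal LV=\delta_a-\delta_b,\qquad V_y=0.$$

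The maximum principle gives $V_b\le V_i\le V_a$. Draw vertex $i$ at the point $(k_i,V_i)$ of the plane, so that $y$ is at the origin. Draw each edge as a straight segment, with one exception: the edge $(x,y)$ runs from $x$ to a second copy of $y$, placed at $(1,0)$. Segments are allowed to cross. This is a variant of Tutte's spring embedding [16].

The horizontal displacement along the segment from $i$ to $j$ is $D_{ij}=k_j-k_i$, except that $D_{xy}=-D_{yx}=1-k_x$. The definitions of $V$ and $k$ become a vertical and a horizontal balance at every vertex $i$:

$$\sum_jg_{ij}(V_i-V_j)=\delta_{ia}-\delta_{ib},\qquad\sum_jg_{ij}D_{ij}=0.\tag{12}$$

The segment $f=(i,j)$ has width $w_f=|D_{ij}|$ and carries a downward current $I_f=g_f|V_i-V_j|$.

Differentiating (6) with respect to $g_{ij}$, and taking the scalar product with $V$, gives $\partial K_{ab}/\partial g_{ij}=(V_i-V_j)D_{ij}$. The additional unit in $D_{xy}$ accounts for the derivative of the right side of (6). Consequently

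$$\sigma_f=I_fw_f.\tag{13}$$

We will prove the two estimates

$$\sum_fI_fw_f^2\le\sum_{f=(i,j)}g_f\big(|V_i|+|V_j|\big)w_f^2\le\frac12,\tag{14}$$

$$\sum_fI_f^2w_f\le\frac12.\tag{15}$$

Since $\sigma_f^{3/2}=(I_fw_f^2)^{1/2}(I_f^2w_f)^{1/2}$, they imply (11) by the Cauchy–Schwarz inequality. Their proofs use only the drawing and (12). They therefore remain valid if we keep the drawing and replace the conductances by any other *nonnegative* solution of (12).

*Proof of (14).* The first inequality is the triangle inequality. For the second, put $q_i=k_i(1-k_i)\in[0,\tfrac14]$ and $U_i=|V_i|$. The function $s(1-s)$ vanishes at both copies of $y$. Hence, for $i\ne y$ and every neighbor $j$,

$$q_i-q_j=-(1-2k_i)D_{ij}+D_{ij}^2 .$$

Horizontal balance gives $(\mathcal Lq)_i=\sum_jg_{ij}D_{ij}^2$ for $i\neq y$. As $U_y=0$, the middle sum in (14) equals $U\cdot\mathcal Lq=q\cdot\mathcal LU$.

Now $U_i=V_i\operatorname{sgn}V_i$ and $U_j\ge V_j\operatorname{sgn}V_i$, so

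$$(\mathcal LU)_i\le(\mathcal LV)_i\operatorname{sgn}V_i\le\delta_{ia}+\delta_{ib}.$$

Thus $q\cdot\mathcal LU\le q_a+q_b\le\frac12$.

*Proof of (15).* Discard any segments of zero conductance. We sweep a horizontal line through the upper half of the drawing. If $V_a=0$ this half is empty, so suppose that $V_a>0$.

Let the line have height $\lambda\in(0,V_a)$, different from the height of every vertex. In this argument, sums run over the segments that cross the line. Adding the vertical balances of all vertices above the line gives

$$\sum_fI_f=1.\tag{16}$$

Let $s_f\in[0,1]$ be the abscissa at which $f$ crosses the line. Put $H_f=g_fD_{ij}$, where $i$ is the upper end of $f$ and $j$ the lower end. Then $|H_f|=g_fw_f$ and $ds_f/d\lambda=-H_f/I_f$.

We claim that

$$\psi(s)\equiv\sum_{f:\,s_f>s}H_f\ge0\quad\text{for all }s,\qquad\sum_fH_f=0.\tag{17}$$

To see this, cut the drawing along the line and keep the part above it. Label the left end of each remaining piece of a segment $f$ with $+g_fw_f$, and its right end with $-g_fw_f$. Neither copy of $y$ lies above the line, so horizontal balance says that the labels at each remaining vertex add to zero. The label at the point where $f$ was cut is $-H_f$. The labels strictly to the right of $s$ therefore add to $-\psi(s)$.

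We can also add these labels piece by piece. A piece with both ends to the right of $s$ contributes zero. A piece with just one end there contributes $-g_fw_f\le0$. Hence $\psi(s)\ge0$. For $s<0$ both ends of every piece are counted, so $\sum_fH_f=0$. This proves (17).

Now measure how widely the current is spread along the line by

$$\Gamma(\lambda)=\frac12\sum_{f,f'}I_fI_{f'}|s_f-s_{f'}|=\int_0^1M(s)\,[1-M(s)]\,ds,\qquad M(s)=\sum_{f:\,s_f\le s}I_f .$$

By (16), $0\le\Gamma\le\frac14$. The function $\Gamma$ is piecewise linear. It extends continuously across the vertex heights in $(0,V_a)$, because at each such vertex the current arriving from above equals the current leaving below.

For all but finitely many $\lambda$, any two segments with $s_f=s_{f'}$ have the same slope, so that $H_f$ and $H_{f'}$ have the same sign. At these heights, differentiation and the second part of (17) give

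$$-\frac{d\Gamma}{d\lambda}=\sum_{f'}I_{f'}\sum_fH_f\operatorname{sgn}(s_f-s_{f'})=\sum_{f'}I_{f'}\big[\psi(s_{f'}^-)+\psi(s_{f'}^+)\big],$$

where the superscripts denote one-sided limits. Both limits are nonnegative. Their difference is the sum of the $H_f$ with $s_f=s_{f'}$, which has magnitude at least $|H_{f'}|$. Their sum is therefore at least $|H_{f'}|$, and

$$-\frac{d\Gamma}{d\lambda}\ge\sum_fI_f\,g_fw_f.\tag{18}$$

Integrating over $0<\lambda<V_a$, and summing now over all edges, we find

$$\sum_fI_f\,g_fw_f\times(\text{vertical extent of }f\text{ above height }0)\le\frac14 .$$

Replacing $V$ by $-V$ and exchanging $a$ and $b$ gives the same bound for the parts below height $0$. The full vertical extent of $f$ is $I_f/g_f$, so the two bounds add to (15). This completes the proof of (11), and hence of (3).

*Dependence on the number of states.* With the drawing held fixed, the left sides of (12) and the sum $\sum_fI_fw_f$ are linear in the conductances. The two equations at $y$ follow from the others by summation. We thus have $2(N-1)+1$ linear quantities to preserve.

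Carathéodory's theorem states that a nonnegative combination of vectors in $\mathbb R^n$ is a nonnegative combination of at most $n$ of them. There are therefore nonnegative conductances, supported on at most $2N-1$ edges, that satisfy (12) and give the same value of $\sum_fI_fw_f$. Equations (14) and (15) apply to these conductances, and Hölder's inequality yields

$$\sum_f\sigma_f\le2^{-2/3}(2N-1)^{1/3}\le2^{-1/3}N^{1/3}.$$

With (10), this is the second bound in (4).

*Dependence on the spread.* Return to the original conductances, for which $g_{\max}/g_{\min}\le e^W$. We use a standard logarithmic test function. Put

$$\gamma=\frac1{4g_{\max}},\qquad c_f=|V_i|+|V_j|+2\gamma,\qquad F(v)=\int_0^v\frac{dv'}{\gamma+|v'|}.$$

Multiplying the horizontal balance by $k_i$ and summing over $i$ gives $\sum_fg_fw_f^2=g_{xy}(1-k_x)\le g_{\max}$. Together with (14), this shows that

$$\sum_fg_fc_fw_f^2\le1.\tag{19}$$

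The mean of $\gamma+|v|$ between $V_i$ and $V_j$ is at most $c_f/2$. By Jensen's inequality, $|F(V_i)-F(V_j)|\ge2|V_i-V_j|/c_f$. Hence

$$\sum_f\frac{g_f(V_i-V_j)^2}{c_f}\le\frac12\sum_iF(V_i)(\mathcal LV)_i=\frac{F(V_a)-F(V_b)}2\le\ln\Big(1+\frac{V_a-V_b}{2\gamma}\Big),\tag{20}$$

where the last step uses the concavity of the logarithm.

By (16) and its mirror image, no edge carries a current greater than 1. Following a path from $a$ to $b$ gives $V_a-V_b\le(N-1)/g_{\min}$. The right side of (20) is therefore at most $\ln[1+2(N-1)e^W]\le W+\ln2N$.

The Cauchy–Schwarz inequality, applied to (19) and (20), now gives $\sum_f\sigma_f\le\sqrt{W+\ln2N}$. With (10), this completes the proof of (4).

## V. Proof of optimality

We first show how to turn two barrier configurations $B^+$ and $B^-$ into a pump. Following an idea used in Ref. [17], we prescribe the probabilities and solve for the energies.

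Choose a smooth periodic distribution $p(t)$ with positive entries, as follows. During the first quarter of the period it transfers an amount $\mu>0$ monotonically from $b$ to $a$, with the barriers at $B^+$. During the third quarter it transfers this amount back, with the barriers at $B^-$. In the other two quarters $p$ is constant, and each barrier moves monotonically between its two values.

Since $\sum_i\dot p_i=0$, the equation $\mathcal Lu=-\dot p$ determines $u$ up to an additive constant. Exactly one value of that constant gives $u_i>0$ for all $i$ and $\sum_ip_i/u_i=1$. Set $E_i=\ln(u_i/p_i)$. Then $p(t)$ solves (1) and is the periodic steady state. Its stroke is $S=2\mu$, and (7) gives

$$\frac\Phi S=\frac12\big[K_{ab}(B^+)-K_{ab}(B^-)\big].\tag{21}$$

This is exact for every period $T$.

To evaluate $K_{ab}$, consider the random walk that steps along edges with probabilities proportional to their conductances. Let $h_i$ be the probability that the walk started at $i$ reaches $x$ before $y$. Both $h$ and $k$ are harmonic away from $x$ and $y$, so $k_i=k_xh_i$. If $g'$ is the total conductance of the edges at $x$ other than $(x,y)$, then (6) gives

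$$k_x\ge\frac{g_{xy}}{g_{xy}+g'}.\tag{22}$$

*The constant.* Take four states $a,b,x,y$, with a fixed barrier on $(x,y)$ and

$$B^\pm_{ax}=B^\pm_{by}=\mp\beta,\qquad B^\pm_{ay}=B^\pm_{bx}=\pm\beta .$$

Then $h_a-h_b=\pm\tanh\beta$. As $g_{xy}\to\infty$, equations (21) and (22) give $\Phi/S\to\tanh\beta$. Four barriers have amplitude $2\beta$, so the right side of (3) is exactly $\beta S$. Letting $\beta\to0$ shows that the constant $2^{-5/3}$ is optimal.

For later use, take instead $2\beta=\min\{1,\Delta\}$ and $g_{xy}=g'=2\cosh\beta$. The spread is then $\ln(1+e^{2\beta})<2$, and

$$\Phi/S\ge\tfrac12\tanh\beta\ge\tfrac16\min\{1,\Delta\}.\tag{23}$$

*The exponent.* We next build a cylindrical Galton board, in which many small biases accumulate. Fix an integer $r\ge1$ and an amplitude $0<\Delta\le1/r$, and put

$$\ell=r^2,\qquad m=16r,\qquad\omega=2\pi/m .$$

The states are $x$, $y$ and the pairs $(n,z)$, where $n=0,\dots,\ell$ labels a layer and $z$ is an integer modulo $m$. The edges are as follows.

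| Edge | Conductance |
|---|---|
| $(n,z)$ to $(n+1,z\pm1)$, for $n<\ell$ | $2^n(1\pm\epsilon)/2$ |
| $(\ell,z)$ to $x$ | $2^\ell(2+\sin\omega z)/4$ |
| $(\ell,z)$ to $y$ | $2^\ell(2-\sin\omega z)/4$ |
| $x$ to $y$ | $2^\ell m/2$ |

The configurations $B^\pm$ correspond to $\epsilon=\pm\tanh(\Delta/2)$, so every driven barrier has amplitude $\Delta$. We take $a=(0,0)$ and $b=(0,m/2)$. Here $g_{xy}=g'$, and so $k_x\ge\frac12$.

There are at most $34r^3$ states and $65r^3$ edges. All conductances lie between $\frac14$ and $8r\,2^{r^2}$, so the spread is at most $5r^2$.

The walk moves forward with probability $2/3$ from each layer $n\ge1$, and with probability 1 from layer 0. A forward step from layer $\ell$ ends at $x$ or $y$. Given the sequence of layers visited, the increments of $z$ are independent. The mean of $\exp(\mathrm i\omega\times\text{increment})$ is

$$\varphi=\cos\omega+\mathrm i\epsilon\sin\omega$$

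for a forward step, and its complex conjugate for a backward step.

If the walk from $a$ makes $\nu$ backward steps, it makes $\ell+\nu$ forward steps inside the cylinder. It then leaves from some $(\ell,z)$ and arrives at $x$ with probability $\frac12+\frac14\sin\omega z$. Starting from $b$ reverses the sign of the sine. Therefore

$$h_a-h_b=\tfrac12\operatorname{Im}(\varphi^\ell)\,\big\langle|\varphi|^{2\nu}\big\rangle.\tag{24}$$

Each step advances the layer by at least $1/3$ on average. The total number of steps, $\ell+1+2\nu$, thus has mean at most $3(\ell+1)$, and $\langle\nu\rangle\le\ell+1$. Jensen's inequality and $\cos\omega\le|\varphi|\le1$ give

$$|\varphi|^\ell\big\langle|\varphi|^{2\nu}\big\rangle\ge(\cos\omega)^{3\ell+2}\ge1-\tfrac12(3\ell+2)\omega^2\ge1-\frac{5\pi^2}{128}>\frac35 .$$

For $B^+$ we have $\Delta/3\le\epsilon\le1/(2r)$. The argument of $\varphi$ is $\alpha=\arctan(\epsilon\tan\omega)$, which lies between $\epsilon\omega$ and $2\epsilon\omega$. Hence $\ell\alpha\le\pi/8$, and

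$$\sin\ell\alpha\ge\frac2\pi\,\ell\epsilon\omega=\frac{r\epsilon}4\ge\frac{r\Delta}{12}.$$

Equation (24) gives $h_a-h_b\ge r\Delta/40$, and this difference changes sign for $B^-$. From (21) and $k_x\ge\frac12$,

$$\Phi/S\ge r\Delta/80.\tag{25}$$

On the other hand, $(\sum_f\Delta_f^\kappa)^{1/\kappa}\le(65r^3)^{1/\kappa}\Delta$. If $\kappa>3$, the ratio of (25) to this quantity diverges as $r\to\infty$. No inequality of the form (3) can therefore hold with exponent $\kappa$.

*The lower bound in (5).* The same board can be realized with a small spread, at the cost of more states. Rescale all conductances so that $g_{xy}=1$, which does not change $k$. The smallest resistance $A_f$ taken by edge $f$ then lies in $[1,e^{5r^2}]$.

Replace each edge $f$ by a chain of $\lfloor A_f\rfloor$ equal edges with the same total resistance at every time. The edge $(x,y)$, the amplitudes and the values of $k$ at the original vertices are unchanged, so (25) still holds. All resistances now lie in $[1,2e]$, and the spread is less than 2. The number of states is at most $99r^3e^{5r^2}\le e^{10r^2}$.

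Now let $N\ge4$, $W\ge2$ and $\Delta>0$ be given. If $\rho<5$, the lower bound in (5) follows from (23). Otherwise put $r=\lfloor\rho/5\rfloor\ge\rho/10$, and use the amplitude $\min\{\Delta,1/r\}$. There are two cases.

- If $W\ge\ln N$, then $\rho^3\le N$ and $\rho^2\le2W$. Hence $34r^3\le N$ and $5r^2\le W$, and the original board is admissible.
- If $W<\ln N$, then $\rho^2\le2\ln N$. Hence $e^{10r^2}\le N$, and the subdivided board is admissible.

In either case, (25) gives $\eta\ge\min\{1,r\Delta\}/80\ge\min\{1,\rho\Delta\}/800$. This proves (5).

## VI. Conclusion

We have shown that the no-pumping theorem is the limiting case of an optimal inequality, equation (3), valid on every network and at every driving speed. Small modulations of different barriers can cooperate, but only through the sum of their cubes. For $N$ states, directed flow is negligible compared with the stroke whenever $\Delta\ll N^{-1/3}$, and amplitudes of order $N^{-1/3}$ suffice to make the two comparable. If the spread of the barriers stays bounded, the threshold rises to $(\ln N)^{-1/2}$.

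The upper bounds used only equation (1) and the periodicity of $p$, and not the relation between $u_i$ and $p_i$. They therefore also hold for the closed many-particle pumps of Refs. [8,9], whose mean currents have the same form. In that setting $p_i$ is the mean occupation of site $i$, and $N$ is the number of sites.

The stroke is a property of the response, and we have not bounded it in terms of the energy protocol. We have also not optimized the numerical constants in (4) and (5). It would be interesting to find the best coefficient of $N^{1/3}\Delta$ for large $N$, and the networks that achieve it.
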